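\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\redT}{\leq_{\mathsf T}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\atype}{\mathscr A}
\newcommand{\ptype}{\mathscr P}
\newcommand{\ttype}{\mathscr T}
\newcommand{\T}{\mathsf T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\title{A Short Proof of the Dichotomy for Boolean Holant Problems\\
with Non-negative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

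\begin{document}
\maketitle

\begin{abstract}
Lin and Wang classified the complexity of all Holant problems over the Boolean
domain with non-negative algebraic weights. We give a short proof of their
theorem. The only complexity classification it uses is the one for Boolean \#CSP.

The proof asks whether a positive definite binary function other than a multiple
of the identity can be simulated. If so, examining the lowest terms of a
multilinear polynomial leads to hardness, to tensor products of functions of arity
at most two, or to product type in an orthogonal basis. If not, a gadget with four
vertices leads to hardness or shows that each input of an irreducible function is
either determined by or independent of any set of other inputs. This forces the
function to be affine.
\end{abstract}

\section{Introduction}

A counting problem given by local constraints is usually either solvable in
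polynomial time or \#P-hard, and a dichotomy theorem says where the border lies.
For Boolean counting constraint satisfaction (\#CSP) the border is known for
unweighted \cite{CH}, non-negative \cite{DGJ} and complex \cite{CLX14} constraints.

Holant problems \cite{CLX09}, which grew out of holographic algorithms \cite{Val},
place the variables on the edges of a graph and the constraints on its vertices.
Each variable is then read exactly twice. Since variables cannot be copied at will,
hardness is more difficult to prove than for \#CSP. Early dichotomies assumed that
the functions are symmetric \cite{CGW} or that all unary functions are supplied
($\Holant^*$, \cite{CLX11}). Lin and Wang \cite{LW} dropped both assumptions for
non-negative weights. They showed that $\Holant(\F)$ is \#P-hard unless $\F$
consists of tensor products of functions of arity at most two, or is affine, or is
of product type after a real orthogonal transformation.

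Besides the Boolean \#CSP dichotomy, their proof uses the $\Holant^*$ dichotomy and
its arity reduction lemma \cite{CLX11}, the hardness of redundant signatures of
arity four \cite{CGW}, and the vector representations of \cite{CCL}. Dichotomies
are now available for real weights \cite{SC}, for conjugate-closed sets \cite{GST}
and for complex weights \cite{LMW}. They cover the non-negative case, but their
proofs are much longer and build on earlier Holant classifications.

We prove the theorem of Lin and Wang in full (Theorem~\ref{thm:main}) directly from
the Boolean \#CSP dichotomy. Say that $\F$ satisfies the \emph{Scalar condition} if
every positive definite $2\times2$ matrix that it can simulate is a multiple of the
identity. The proof has two parts.
\begin{enumerate}[label=\Roman*.]
\item \textbf{The condition fails.} In a suitable orthogonal basis, all diagonal
matrices can be simulated. We write a function as a multilinear polynomial and use
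these matrices to isolate at most three of its terms. This takes the place of the
$\Holant^*$ dichotomy and of the parity analysis in \cite{LW}.
\item \textbf{The condition holds.} We regard the square of an irreducible function
as a probability distribution. A cycle of four copies of the function tests whether
one bit is determined by, or independent of, a given set of other bits. If it is
neither, the problem is hard. Otherwise the distribution is uniform on an affine
space. This takes the place of the theory of balance in \cite{LW}.
\end{enumerate}
Both parts end in the same family of functions of arity four. We prove that family
hard by passing to logarithms of eigenvalues, where a single limit produces a gadget
that copies variables.

Several ingredients come from earlier work. Lemma~\ref{lem:factor} is a case of the
decomposition lemma of \cite{LW}, and we reproduce its argument. The alternative
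``determined or independent'' is a probabilistic form of their Block-rank-one
condition, and they too test it by a Gram matrix of arity four. The Scalar condition
is close to the first order orthogonality of Cai, Fu and Shao \cite{CFS2}, and
simulating \#CSP on squared functions by doubling the edges appears in \cite{CFS1}.
Lemma~\ref{lem:limit} is a form of Vandermonde interpolation; compare
\cite{CFX,CM} and the projector interpolation in \cite{Zhou}. The argument of
Lemma~\ref{lem:affine} is known from binary ideal secret sharing and almost affine
codes \cite{Gol,SA}. The statements of Lemma~\ref{lem:four} and
Theorem~\ref{thm:nonscalar} are covered by \cite{CF} and \cite{LW}, respectively.
Our contribution is the proofs of these two statements and the short route from them
to the dichotomy. None of the results mentioned in this paragraph is assumed.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:tools} provides
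two ways to simulate functions. Section~\ref{sec:four} treats the functions of arity
four. Part I is carried out in Section~\ref{sec:nonscalar}. Section~\ref{sec:main}
states the dichotomy and completes Part II.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functions and Signatures}

Unless stated otherwise, a function has Boolean inputs and real algebraic values.
A symmetric function is written $[f_0,\dots,f_n]$, by Hamming weight, and $=_n$ is
the equality function of arity $n$. The square $f^2$ is taken pointwise, and
$\bar u$ is the complement of a string $u$.

For a set $S$ of inputs of $f$, the \emph{signature matrix} $M_S(f)$ has rows indexed
by the assignments to $S$ and columns by the assignments to the other inputs. We
identify a function of arity $2k$ with its signature matrix for $S=\{1,\dots,k\}$.
Positive definite and semidefinite matrices are understood to be real symmetric. For
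real matrices, $\ip{A,B}=\operatorname{tr}(A^\T B)$ and $\|A\|^2=\ip{A,A}$.

A nonzero function $f$ is \emph{irreducible} if $M_S(f)$ has rank at least two for
every nonempty proper set $S$ of inputs. Up to the order of its inputs, every nonzero
function is a tensor product of irreducible ones. The factors of a non-negative
function can be chosen non-negative.

\subsection{Holant Problems}

A \emph{signature grid} over $\F$ is a graph $(V,E)$, with loops and parallel edges
allowed, in which each vertex $v$ carries a function $f_v\in\F$ whose inputs are the
edge ends at $v$. The problem $\Holant(\F)$ asks for its value
\[
  \sum_{\sigma:E\to\{0,1\}}\ \prod_{v\in V}f_v(\sigma|_v).
\]
As in \cite{LW}, $\F$ may be infinite. An instance then lists the functions it uses,
and \#P-hardness means \#P-hardness for some finite subset. We write $\redT$ for
polynomial-time Turing reducibility.

For an orthogonal $2\times2$ matrix $H$, the set $H\F$ is obtained by replacing each
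$n$-ary $f\in\F$ by $H^{\otimes n}f$. This does not change the value of any grid,
because $H^\T H=I$ on every edge. So $\Holant(H\F)$ and $\Holant(\F)$ are equivalent.

\subsection{Realizability and Availability}

A \emph{gate} is a grid with dangling edges. It \emph{realizes} the function of the
dangling edges obtained by summing over the other edges. For example, two copies of
$f$ joined along the inputs outside $S$ realize the \emph{Gram matrix}
$M_S(f)M_S(f)^\T$.

\begin{mydef}
A function $g$ is \emph{available} from $\F$ if there is a finite $\F_0\subseteq\F$
such that $\Holant(\G\cup\{g\})\redT\Holant(\G)$ for every finite set
$\G\supseteq\F_0$.
\end{mydef}

Members of $\F$ are available. So are nonzero multiples of available functions and
functions realized by gates over available functions. Composing reductions shows
that a function available from a set of available functions is available. It also
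shows that $\Holant(\F)$ is \#P-hard if some finite set of available functions has a
\#P-hard Holant problem.

\subsection{Weighted Counting CSP}

An instance of $\CSP(\F)$ applies functions from $\F$ to tuples of Boolean variables,
with no bound on the number of occurrences of a variable. The task is to sum the
product of these constraints over all assignments. Three classes of complex-valued
functions are relevant.
\begin{itemize}
\item $\ttype$ consists of the tensor products of functions of arity at most two.
\item $\atype$, the \emph{affine} functions, consists of the functions that are zero
outside an affine subspace of $\mathbb Z_2^n$ and equal $\lambda\, i^{q(x)}$ on it.
Here $\lambda$ is a constant and $q$ is an integer quadratic form with even cross
coefficients.
\item $\ptype$, the functions of \emph{product type}, consists of the products of
unary functions, binary equalities and binary disequalities, on possibly overlapping
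variables.
\end{itemize}
Each class contains the zero functions and is closed under tensor products. The
following facts are immediate from the definitions.
\begin{enumerate}[label=(F\arabic*)]
\item A nonzero non-negative function is in $\atype$ if and only if its support is
affine and it is constant there.
\item A function is in $\ptype$ if and only if it is a tensor product of functions
each supported within a pair $\{u,\bar u\}$.
\item If $f\in\ptype$, then a $2\times2$ submatrix of $M_S(f)$ without zero entries
is singular. Indeed, $f$ agrees on its support with a product of unary functions.
\end{enumerate}

We rely on one external theorem. Its hardness part is needed only for non-negative
functions.

\begin{thm}[\cite{CLX14}]\label{thm:csp}
Let $\F$ be a set of functions with complex algebraic values. If $\F\subseteq\atype$
or $\F\subseteq\ptype$, then $\CSP(\F)$ is computable in polynomial time. Otherwise it
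is \#P-hard.
\end{thm}

\section{Decomposition and Interpolation}\label{sec:tools}

We first show that tensor factors can be separated.

\begin{lemma}[cf.\ \cite{LW}]\label{lem:factor}
If $g\otimes g'$ is available and $g'\ne0$, then $g$ is available.
\end{lemma}
\begin{proof}
Two copies joined along the inputs of $g'$ realize a positive multiple of
$g\otimes g$. Let $\G$ be a finite set containing $g\otimes g$. In a grid over
$\G\cup\{g\}$, any two $g$-vertices can be merged into one $(g\otimes g)$-vertex. If
every grid with an odd number of $g$-vertices has value zero, this already gives
$\Holant(\G\cup\{g\})\redT\Holant(\G)$. Otherwise fix such a grid with nonzero value,
add one more $g$-vertex with all its edges dangling, and merge the $g$-vertices in
pairs. The result is a gate over $\G$ realizing a nonzero multiple of $g$.
\end{proof}

For a positive semidefinite matrix $M$ with spectral projections $P_\lambda$, and for
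$t\in\mathbb C$, put $M^t=\sum_{\lambda>0}e^{t\log\lambda}P_\lambda$. In particular,
$M^0$ is the orthogonal projection onto the range of $M$. The next lemma is the only
interpolation we need.

\begin{lemma}\label{lem:limit}
Let $M_1,\dots,M_r$ be available positive semidefinite matrices, not necessarily
distinct. Fix a gate in which $r$ vertices carry $M_1^{t_1},\dots,M_r^{t_r}$ and the
others carry available functions, and let $\Gamma(t)$ be the function it realizes.
Then every real algebraic function $g$ in the closure of
$\{c\,\Gamma(t)\mid c\in\mathbb C,\ t\in\mathbb C^r\}$ is available.
\end{lemma}
\begin{proof}
Consider a grid with $n\ge1$ vertices carrying $g$. For a function $h$ of the same
arity, let $\nu(h)$ list the monomials of degree $n$ in the values of $h$. This
vector has length $n^{O(1)}$. When $h$ is substituted for $g$, the value of the grid
is a linear function of $\nu(h)$. Expanding the matrix powers gives
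\[
  \nu(\Gamma(t))=\sum_{\mu_1,\dots,\mu_r}\mu_1^{t_1}\cdots\mu_r^{t_r}\,v_\mu ,
\]
where the vectors $v_\mu$ do not depend on $t$, and $\mu_j$ runs over the distinct
products of $n$ positive eigenvalues of $M_j$. Each $\mu_j$ takes at most
$K=n^{O(1)}$ values. By Vandermonde's determinant, applied in each coordinate, every
$v_\mu$ lies in the complex span $W$ of the vectors $\nu(\Gamma(k))$ with
$k\in\{1,\dots,K\}^r$. Thus $W$ contains every $\nu(c\,\Gamma(t))$. Being closed, it
contains $\nu(g)$.

We can therefore solve $\nu(g)=\sum_k\gamma_k\nu(\Gamma(k))$ for the $\gamma_k$. This
is a linear system of polynomial bit size over a fixed number field. The value of the
grid is the same linear combination of the values obtained by substituting
$\Gamma(k)$ for $g$. Each of these is one oracle query, since $M_j^{k_j}$ is realized
by a chain of $k_j$ copies of $M_j$.
\end{proof}

\begin{corollary}\label{cor:limit}
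\begin{enumerate}[label=(\alph*)]
\item If a positive semidefinite matrix $M$ is available, so is $M^0$.
\item If a positive definite, non-scalar $2\times2$ matrix $B$ is available, so is
$\alpha I+\beta B$ for all real algebraic $\alpha,\beta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is the case $t=0$. For (b), the eigenvalues of $B$ are distinct and positive,
so $cB^t$ can be given any two nonzero eigenvalues on the eigenvectors of $B$. Zero
eigenvalues arise in the closure.
\end{proof}

\section{On a Family of Functions of Arity 4}\label{sec:four}

This section concerns the functions
\[
  Q(a,b,c,d)=\begin{bmatrix}a&0&0&b\\0&c&d&0\\0&d&c&0\\b&0&0&a\end{bmatrix}.
\]
The parameters $b,c,d$ correspond to the three ways of splitting four inputs into two
pairs. Hence \emph{every permutation of $b,c,d$ is realized by permuting the inputs}.
All these matrices have the same eigenvectors, namely
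\[
 I,\qquad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
 X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
 Y=\begin{bmatrix}0&-i\\i&0\end{bmatrix},
\]
read as vectors in $\mathbb C^4$. The \emph{spectrum} of $Q(a,b,c,d)$ is the list of
corresponding eigenvalues,
\[
  (\lambda_I,\lambda_Z,\lambda_X,\lambda_Y)=(a+b,\ a-b,\ c+d,\ c-d).
\]
For $\sigma\in\{Z,X,Y\}$, let $\Pi_\sigma$ be the member of the family with
$\lambda_I=\lambda_\sigma=1$ and the other two eigenvalues zero. Note that $\Pi_Z$ is
$=_4$. Each $\Pi_\sigma$ lets us copy a Boolean variable carried by a pair of edges.

\begin{lemma}\label{lem:copy}
Suppose that $\Pi_\sigma$ is available from $\F$.
\begin{enumerate}[label=(\alph*)]
\item If some available $Q(a,b,c,d)$ has $\lambda_I>\lambda_\sigma>0$, then
$\Holant(\F)$ is \#P-hard.
\item If $\sigma=Z$ and $g_1,\dots,g_r$ are available, then
$\CSP(\{g_1^2,\dots,g_r^2\})\redT\Holant(\F_0)$ for some finite $\F_0\subseteq\F$.
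\end{enumerate}
\end{lemma}
\begin{proof}
Put $E_0=(I+\sigma)/2$ and $E_1=(I-\sigma)/2$. These matrices are Hermitian, have
trace one, and satisfy $E_kE_l=\delta_{kl}E_k$. As vectors they form an orthonormal
basis of the range of $\Pi_\sigma$, so
\[
  \Pi_\sigma(x_1,x_2,x_3,x_4)=\sum_{k\in\{0,1\}}E_k(x_1,x_2)E_k(x_4,x_3).
\]
Thus $C_m=E_0^{\otimes m}+E_1^{\otimes m}$ is available for $m=2$. Closing one factor
of $C_2$ by a loop gives $C_1$. Multiplying one factor of $C_m$ by one factor of
$C_2$, along a single edge, gives $C_{m+1}$. So every $C_m$ is realized from
$\Pi_\sigma$ by a gate of size $O(m)$.

For an available function $h$ of arity $2n$, define
\[
  \hat h(k_1,\dots,k_n)=\sum_{x,y}h(x_1,y_1,\dots,x_n,y_n)\prod_{j=1}^nE_{k_j}(x_j,y_j).
\]
Take a \#CSP instance whose constraints have this form. Replace each variable
occurring $m\ge1$ times by $C_m$, each constraint $\hat h$ by $h$, and each occurrence
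by a pair of edges. Expanding every $C_m$ shows that the grid has the same value as
the instance, apart from a factor $2$ for each unused variable.

For (b), take $h=g_j\otimes g_j$ with corresponding inputs paired. Then
$\hat h=g_j^2$. For (a), take $Q=Q(a,b,c,d)$ with its first two inputs exchanged.
Viewing $E_k,E_l$ as vectors, we get $\hat h(k,l)=E_k^*\,Q\,E_l$, that is,
\[
 \hat h=\tfrac12\,[\lambda_I+\lambda_\sigma,\ \lambda_I-\lambda_\sigma,\
 \lambda_I+\lambda_\sigma].
\]
By (F1) and (F3) this function lies in neither $\atype$ nor $\ptype$, and
Theorem~\ref{thm:csp} applies.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $M=Q(a,b,c,d)$ is available from $\F$, where $a>b>0$,
$a\ge c\ge d\ge0$ and $b\ge d$. Then $\Holant(\F)$ is \#P-hard.
\end{lemma}
\begin{proof}
The matrix $M$ is positive semidefinite, and $a+b\ge c+d$. There are four cases.

(1) $c=0$. The spectrum is $(a+b,a-b,0,0)$. So $M^0=\Pi_Z$ is available, and
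Lemma~\ref{lem:copy}(a) applies.

(2) $a+b=c+d$. Then $c=a$ and $d=b$. Permuting the inputs gives $Q(a,a,b,b)$, with
spectrum $(2a,0,2b,0)$. Its zeroth power is $\Pi_X$, and Lemma~\ref{lem:copy}(a)
applies.

(3) $c=d>0$. Then $2M^0=Q(2,0,1,1)$. Permuting the inputs gives $Q(2,1,1,0)$, which
falls under the next case.

(4) $a+b>c+d$ and $c>d$. Scale $M$ so that $\lambda_I=1$. The other three eigenvalues
then lie strictly between $0$ and $1$. By Lemma~\ref{lem:copy}(a), it suffices to
show that $\Pi_Y$ is available.

For a positive definite member $N$ of the family, let $\ell(N)\in\mathbb R^4$ be the
coordinatewise logarithm of its spectrum. Let $L$ be the real span of $\ell(N)$ over
all available such $N$. For positive integers $t$, write $M^t=Q(a_t,b_t,c_t,d_t)$. As
$t\to\infty$ we have $a_t,b_t\to\frac12$ and $c_t,d_t\to0$, while
$\varepsilon_t=c_t-d_t=\lambda_Y^t$ stays positive. Permuting inputs gives
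\begin{align*}
 N_t&=Q(a_t,c_t,b_t,d_t)&&\text{with spectrum }(a_t+c_t,\ a_t-c_t,\ b_t+d_t,\ b_t-d_t),\\
 N'_t&=Q(a_t,d_t,b_t,c_t)&&\text{with spectrum }(a_t+d_t,\ a_t-d_t,\ b_t+c_t,\ b_t-c_t).
\end{align*}
All eight eigenvalues tend to $\frac12$, so both matrices are eventually positive
definite. The two spectra differ by $\varepsilon_t(1,-1,-1,1)$. By the mean value
theorem,
\[
  \frac{\ell(N_t)-\ell(N_t')}{2\varepsilon_t}\longrightarrow(1,-1,-1,1).
\]
A subspace of $\mathbb R^4$ is closed, so this limit belongs to $L$. Write it as
$\sum_{j=1}^r s_j\ell(M_j)$, with real $s_j$ and available positive definite members
$M_j$ of the family. Then $e^{-\tau}M_1^{\tau s_1}\cdots M_r^{\tau s_r}$ has spectrum
$(1,e^{-2\tau},e^{-2\tau},1)$ and tends to $\Pi_Y$ as $\tau\to\infty$. By
Lemma~\ref{lem:limit}, $\Pi_Y$ is available.
\end{proof}

Members of the family will come from the following gate. Split the inputs of a
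function $f$ into a single bit $x$ and two possibly empty groups $y,z$, and define
matrices $F_x(y,z)=f(x,y,z)$. Arrange four copies of $f$ in a cycle, joined
alternately along $z$ and along $y$. This \emph{square gate} realizes
\begin{equation}\label{eq:square}
\begin{split}
 h(x_1,x_2,x_3,x_4)&=\sum_{y,y',z,z'}f(x_1,y,z)f(x_2,y',z)f(x_3,y,z')f(x_4,y',z')\\
 &=\ip{F_{x_1}F_{x_2}^\T,\ F_{x_3}F_{x_4}^\T}
  =\ip{F_{x_1}^\T F_{x_3},\ F_{x_2}^\T F_{x_4}}.
\end{split}
\end{equation}

\section{When a Non-scalar Binary Function Appears}\label{sec:nonscalar}

Here we carry out Part I. The functions in this section may take negative values.

\begin{thm}\label{thm:nonscalar}
Suppose that a positive definite, non-scalar $2\times2$ matrix is available from $\F$.
Then $\Holant(\F)$ is \#P-hard, or $\F\subseteq\ttype$, or $\F\subseteq H\ptype$ for
some real orthogonal matrix $H$.
\end{thm}

Add the matrix to $\F$ and diagonalize it by a real orthogonal transformation. This
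preserves the complexity of the problem and the class $\ttype$. By
Corollary~\ref{cor:limit}(b), we may therefore assume throughout this section that
\emph{all diagonal $2\times2$ matrices are available}. The theorem then follows from
Lemmas~\ref{lem:geteq} and~\ref{lem:useeq}. Both use a weighted Gram matrix.

\begin{lemma}\label{lem:gram}
Let $f$ be available. Suppose that two rows $u,v$ of $M_S(f)$ are linearly independent
and have intersecting supports. Then some available function has a $2\times2$
submatrix that is positive definite and has no zero entry. If $|S|=1$, this submatrix
is the whole function.
\end{lemma}
\begin{proof}
Form the Gram matrix with $\diag(1,w_j)$ inserted on the edge joining the two copies
of each input $j\notin S$. For positive $w_j$, its principal submatrix on $\{u,v\}$ is
positive definite. The off-diagonal entry is
$\sum_z f(u,z)f(v,z)\prod_jw_j^{z_j}$. This is a nonzero polynomial in the $w_j$, so
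it is nonzero at some positive rational point.
\end{proof}

\subsection{Obtaining an Equality Function}

\begin{lemma}\label{lem:geteq}
If $\F\not\subseteq\ttype$, then $\Holant(\F)$ is \#P-hard or $=_4$ is available.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor}, some irreducible $f$ of arity at least three is available.
Fix $u$ in its support and scale $f$ so that $f(u)=1$. We represent $f$, and each
function $g$ derived from it, by the multilinear polynomial
\[
  \sum_S g(u\oplus\mathbf 1_S)\,\xi^S,\qquad \xi^S=\prod_{j\in S}\xi_j,
\]
where $\mathbf 1_S$ is the indicator vector of $S$. Attaching a diagonal matrix to
input $j$ multiplies $\xi_j$ by any chosen real algebraic number. In particular we can
set $\xi_j=0$, and then discard that input by Lemma~\ref{lem:factor}. We will use the
following observation.
\begin{quote}
$(*)$ If $p+\xi_1\xi_2\,q$ is available, where $p,q$ are linearly independent
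polynomials in the other variables, then $=_4$ is available. This holds in particular
for $1+\alpha\xi^S$ with $\alpha\neq0$ and $|S|\ge3$, after renumbering.
\end{quote}
To see this, let $G$ be the Gram matrix on inputs $1,2$. Its range is spanned by the
coordinate vectors indexed by $u_1u_2$ and $\bar u_1\bar u_2$. If $u_1=u_2$, then $G^0$
is $=_4$. Otherwise $G^0$ is the indicator function of $\{0101,1010\}$, whose Gram
matrix on inputs $1,3$ is $=_4$.

\smallskip
\emph{Step 1: removing the linear terms.}
Suppose that $\xi_j$ has a nonzero coefficient in $f$. The two rows of $M_{\{j\}}(f)$
then have intersecting supports, and they are independent because $f$ is irreducible.
Lemma~\ref{lem:gram} gives an available positive definite $B$ with $B_{01}\ne0$.
Multiply $B$ on both sides by $\diag(s,1/s)$, subtract a multiple of $I$ by
Corollary~\ref{cor:limit}(b), and divide by $B_{01}$. We obtain
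\[
  R_r=\begin{bmatrix}r&1\\1&0\end{bmatrix},\qquad
  r=\frac{B_{00}s^2-B_{11}s^{-2}}{B_{01}},
\]
where $r$ can be any real algebraic number. The products $R_rR_0$ and $R_0R_r$ are all
the triangular matrices with unit diagonal. Attaching one to input $j$, we can add any
multiple of the slice $x_j=u_j$ to the slice $x_j=\bar u_j$. Use this to cancel the
term $\xi_j$. The constant term and the other linear terms do not change, and $f$ stays
irreducible because the matrix is invertible. So we may assume that $f$ has no linear
terms.

\smallskip
\emph{Step 2: the lowest term.}
Since $f$ is irreducible, it has a nonconstant term. Choose one of least degree. If
this degree is at least three, set all variables outside the term to zero and apply
$(*)$. Otherwise we may take the term to be $\alpha\xi_1\xi_2$, with $\alpha\neq0$.

\smallskip
\emph{Step 3: the lowest obstruction to factoring.}
Write $f=\sum_S q_S(\xi_1,\xi_2)\,\xi^S$, where $S$ avoids $\{1,2\}$. Then
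$q_\emptyset=1+\alpha\xi_1\xi_2$. By irreducibility, some $q_S$ is not a scalar multiple
of $q_\emptyset$. Take an inclusion-minimal such $S$, let $m=|S|\ge1$, and set the
variables outside $S\cup\{1,2\}$ to zero. What remains has the form
\[
  (1+\alpha\xi_1\xi_2)\,p+(\beta\xi_1+\gamma\xi_2+\delta\xi_1\xi_2)\,\xi^S,
  \qquad(\beta,\gamma,\delta)\neq(0,0,0),
\]
where $p$ is a polynomial in the variables of $S$ with constant term $1$. If
$\beta=\gamma=0$, then $(*)$ applies, since $p$ and $\alpha p+\delta\xi^S$ are
independent.

Otherwise assume by symmetry that $\beta\neq0$. Multiply $\xi_1$ by $\varepsilon^{-m}$,
$\xi_2$ by $\varepsilon^{m}$, and each variable of $S$ by $\varepsilon$. Up to a scalar,
this is done by attaching real powers of $\diag(1,2)$. Letting $\varepsilon\to0^+$, we
see from Lemma~\ref{lem:limit} that
\[
  1+\alpha\xi_1\xi_2+\beta\xi_1\xi^S
\]
is available. If $m\ge2$, set $\xi_2=0$ and apply $(*)$.

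If $m=1$, say $S=\{3\}$, rescale the polynomial to $2^{1/4}+\xi_1\xi_2+\xi_1\xi_3$.
Apply the square gate with $x,y,z$ being inputs $1,2,3$. For $u=000$ we have
$F_0=2^{1/4}\diag(1,0)$ and $F_1=X$, and \eqref{eq:square} gives
\[
  h=Q(2,\sqrt2,\sqrt2,0).
\]
Any other $u$ gives the same $h$. Indeed, negating input $2$ or $3$ only renames
summation variables, and negating input $1$ complements all four inputs of $h$. By
Lemma~\ref{lem:four}, $\Holant(\F)$ is \#P-hard.
\end{proof}

\subsection{Product-type Functions}

\begin{lemma}\label{lem:useeq}
If $=_4$ is available, then $\Holant(\F)$ is \#P-hard or $\F\subseteq\ptype$.
\end{lemma}
\begin{proof}
Assume that the problem is not \#P-hard. The matrix $\diag(1,2)$ is available and its
square is not in $\atype$. By Lemma~\ref{lem:copy}(b) and Theorem~\ref{thm:csp}, we have
$g^2\in\ptype$ for every available $g$.

Let $f$ be an irreducible factor of a nonzero member of $\F$. It is available, so $f^2$
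factors as in (F2). If there is just one factor, then $f\in\ptype$. Otherwise let $S$ be
the set of inputs of one factor. Only two rows of $M_S(f)$, indexed by some $u$ and
$\bar u$, can be nonzero. They are independent because $f$ is irreducible, and they have
the same support because their squares are proportional. Lemma~\ref{lem:gram} now gives
an available $g$ with a submatrix
$\left[\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right]$ such that $pr>q^2>0$. The
corresponding submatrix of $g^2$ is nonsingular and has no zero entry, contradicting
(F3).
\end{proof}

\section{The Dichotomy}\label{sec:main}

\subsection{The Scalar Condition}

We can now state the theorem.

\begin{thm}[Lin and Wang \cite{LW}]\label{thm:main}
Let $\F$ be a set of functions on Boolean inputs with non-negative algebraic values. If
\begin{enumerate}
\item $\F\subseteq\ttype$, or
\item $\F\subseteq\atype$, or
\item $\F\subseteq H\ptype$ for some real orthogonal matrix $H$,
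\end{enumerate}
then $\Holant(\F)$ is computable in polynomial time. In every other case it is
\#P-hard.
\end{thm}

Theorem~\ref{thm:nonscalar} leaves only the sets with the following property.

\begin{mydef}[Scalar Condition]
A set $\F$ satisfies the \emph{Scalar} condition if every positive definite $2\times2$
matrix available from $\F$ is a multiple of $I$.
\end{mydef}

In the next subsection we assume that $\F$ satisfies the Scalar condition and that
$\Holant(\F)$ is not \#P-hard.

\subsection{Affine Functions}

\begin{lemma}\label{lem:indep}
Let $f$ be available, non-negative and irreducible, of arity $n\ge2$. Draw
$x\in\{0,1\}^n$ with probability proportional to $f(x)^2$. For every input $j$ and every
set $S$ of other inputs, either $x_j$ is determined by $x_S$, or $x_j$ is uniform and
independent of $x_S$.
\end{lemma}
\begin{proof}
Form the square gate \eqref{eq:square} with $x_j$ as the single bit, $y=x_S$, and $z$
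the remaining inputs. The matrices $F_0,F_1$ are linearly independent because $f$ is
irreducible. Put $A_k=F_kF_k^\T$. Up to a common normalizing factor,
\[
  A_k(y,y)=\Pr[x_j=k,\ x_S=y].
\]

We first show that $h$ belongs to the family of Section~\ref{sec:four}. Joining its last
two inputs realizes the symmetric matrix
\[
  B(k,l)=h(k,l,0,0)+h(k,l,1,1)=\ip{F_kF_l^\T,\ A_0+A_1}.
\]
For real $(c_0,c_1)\neq(0,0)$, put $C=c_0F_0+c_1F_1\neq0$. The quadratic form of $B$ at
$(c_0,c_1)$ equals $\|F_0^\T C\|^2+\|F_1^\T C\|^2$. It is positive, since otherwise
$C^\T C=0$. So $B$ is positive definite, and hence scalar.

By \eqref{eq:square}, $h$ is non-negative and
\[
 h(x_1,x_2,x_3,x_4)=h(x_3,x_4,x_1,x_2)=h(x_2,x_1,x_4,x_3).
\]
Thus $B(0,1)=B(1,0)=0$ forces $h$ to vanish on all inputs of odd weight. The symmetries
give $h(x)=h(\bar x)$ on inputs of weight two, and then $B(0,0)=B(1,1)$ gives
$h(0000)=h(1111)$. Therefore $h=Q(a,b,c,d)$, where
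\[
  a=\|A_0\|^2=\|A_1\|^2,\qquad b=\ip{A_0,A_1}.
\]

The two inner products in \eqref{eq:square} exhibit $Q(a,b,c,d)$ and $Q(a,c,b,d)$ as
Gram matrices. Their eigenvalues are non-negative, so $a\ge b\ge d$ and
$a\ge c\ge d\ge0$. As the problem is not \#P-hard, Lemma~\ref{lem:four} leaves only
$b=0$ and $b=a$.

If $b=0$, then $A_0(y,y)A_1(y,y)=0$ for every $y$, because all entries of $A_0$ and
$A_1$ are non-negative. So $x_S$ determines $x_j$. If $b=a$, then
$\|A_0-A_1\|^2=2a-2b=0$. So $x_j$ is uniform and independent of $x_S$.
\end{proof}

\begin{lemma}\label{lem:affine}
Every available, non-negative, irreducible function $f$ of arity at least two is affine.
\end{lemma}
\begin{proof}
Draw $x$ as above, and choose a maximal set $S$ of inputs such that $x_S$ is uniform on
$\{0,1\}^S$. By maximality and Lemma~\ref{lem:indep}, each $x_j$ with $j\notin S$ is a
function $\varphi_j(x_S)$. Hence $x$ is uniform on its support, and $f$ is constant
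there.

For $j\notin S$ and $k\in S$, apply Lemma~\ref{lem:indep} to $j$ and $S\setminus\{k\}$.
Under the first alternative, flipping $x_k$ never changes $\varphi_j$. Under the second,
it always does. So $\varphi_j$ is a sum of variables and a constant over $\mathbb Z_2$,
and the support of $f$ is affine.
\end{proof}

It remains to consider unary functions.

\begin{lemma}\label{lem:unary}
If $\F$ is non-negative and $\F\not\subseteq\ttype$, then every available non-negative
unary function is affine.
\end{lemma}
\begin{proof}
Suppose that $[p,q]$ is available, with $p,q>0$ and $p\ne q$. Some member of $\F$ has a
non-negative irreducible factor $f$ of arity at least three. By
Lemmas~\ref{lem:factor} and~\ref{lem:affine}, $f$ is available and can be scaled to take
values in $\{0,1\}$. Its Gram matrix on any single input is positive definite, hence
scalar. So no two points of its support differ in exactly one bit.

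Attach $[p,q]$ to the first input of $f$, obtaining $g$. The slices $x_1=0$ and $x_1=1$
of $f$ have disjoint nonempty supports, so $g$ takes both values $p$ and $q$. Thus some
non-negative irreducible factor $v$ of $g$ is not affine. By Lemmas~\ref{lem:factor}
and~\ref{lem:affine}, $v$ is unary, and so both its values are positive. Say that it
depends on $x_2$.

Fix an assignment $z$ to the other inputs such that the $2\times2$ matrix
$f(\cdot,\cdot,z)$ is nonzero. Then $g(\cdot,z)$ is a nonzero multiple of $v$, so both
columns of this matrix are nonzero. No row or column contains two ones, so the matrix is
$I$ or $X$. Accordingly $g(\cdot,z)$ is $[p,q]$ or $[q,p]$. These two are not
proportional, so the same matrix occurs for all such $z$. Hence $M_{\{1,2\}}(f)$ has rank
one, contradicting irreducibility.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithms are the standard ones. If $\F\subseteq\ttype$, splitting each vertex into
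its factors turns a grid into paths and cycles, which are evaluated by multiplying
$2\times2$ matrices. If $\F\subseteq\atype$ or $\F\subseteq\ptype$, we use
Theorem~\ref{thm:csp}, since a grid is a \#CSP instance. If $\F\subseteq H\ptype$, we
first transform by $H^\T$.

Conversely, suppose that $\Holant(\F)$ is not \#P-hard and that $\F\not\subseteq\ttype$.
If the Scalar condition fails, then $\F\subseteq H\ptype$ for some real orthogonal $H$,
by Theorem~\ref{thm:nonscalar}. If it holds, write each nonzero member of $\F$ as a
tensor product of non-negative irreducible factors. These are available by
Lemma~\ref{lem:factor}, and affine by Lemmas~\ref{lem:affine} and~\ref{lem:unary}.
Therefore $\F\subseteq\atype$. \qed

\section{Conclusion}

The hardness in the non-negative dichotomy reduces to one mechanism: a projection
$\Pi_\sigma$ turns pairs of edges into \#CSP variables. Sections~\ref{sec:tools}
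to~\ref{sec:nonscalar} work for arbitrary real weights. Non-negativity enters only in
Section~\ref{sec:main}, chiefly to conclude from the vanishing of a sum that all its
terms vanish. A similarly short proof of the real dichotomy \cite{SC} would need a
replacement for that step, and would have to account for the additional tractable sets
that signs allow.

\end{document}
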